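# The Harada–Chigira conjecture for all but finitely many finite simple groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a finite group $G$ put
$$h(G)=\prod_{K\in \mathrm{Cl}(G)}|K|\Big/\prod_{\chi\in\mathrm{Irr}(G)}\chi(1).$$
Harada conjectured that $h(G)$ is an integer. The Harada–Chigira conjecture says that this integer is divisible by $|G'|$ (see [Ha], [Ab]).

**Previous results.** Harada's conjecture is known for:

- the simple groups in the ATLAS (Chigira, see [Ha]);
- symmetric and alternating groups (Hida [Hi]);
- groups whose Sylow subgroups are all abelian (Kiyota [Ki]);
- nilpotent groups [Ni].

Hida and Sugimoto [HS], extending [Su], proved both conjectures for $\mathrm{GL}_n(q)$ and $\mathrm{GU}_n(q)$. To my knowledge, even Harada's conjecture was open for the simple groups of Lie type in general, including $\mathrm{PSL}_n(q)$ with $\gcd(n,q-1)>1$.

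**Theorem A.** For all but finitely many nonabelian finite simple groups $S$, the number $h(S)$ is an integer divisible by $|S|$.

**Theorem B.** This holds for every simple group $\mathrm{PSL}_n(q)$ and $\mathrm{PSU}_n(q)$.

I do not prove the conjecture for every simple group. Theorem A leaves a finite set undecided, and I have not made that set explicit.

The main new tool applies to all finite groups. Fix a prime $\ell$, and extend the $\ell$-adic valuation $v$ to $\overline{\mathbb Q}$. Let $l(G)$ be the number of $\ell$-regular classes and $b(G)$ the number of $\ell$-blocks. Put
$$\gamma(\chi)=\min_{g\in G}v(\chi(g)),\qquad \Gamma(G)=\sum_{\chi\in\mathrm{Irr}(G)}\gamma(\chi).$$

**Theorem C.** For every finite group,
$$v(h(G))\ge l(G)-b(G)-\Gamma(G).$$
If $G$ is perfect, then
$$v(h(G))\ge v(|G|)+\max\{0,\,l(G)-b(G)-1\}-\Gamma(G).$$

The strategy comes from [HS]: label classes and characters by the same partitions, compare hook factors term by term, and handle the remaining factors by averaging. Sections 4 and 6 follow this plan. Theorem C replaces the common labelling where none is available.

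## 2. Proof of Theorem C

The proof starts from Harada's observation that $h(G)$ is the determinant of the central character table divided by that of the character table.

Let $\mathcal O$ be the ring of Witt vectors of $\mathbb F=\overline{\mathbb F}_\ell$. Embed the character values, compatibly with $v$, in an algebraic closure of its fraction field. Write $\hat K$ for a class sum and choose $g_K\in K$.

For $u\in\mathcal OG$, let $M(u)$ be the matrix whose $(L,K)$ entry is the sum of the coefficients of $\hat Ku$ on the class $L$. Then
$$\sum_L\chi(g_L)M(u)_{L,K}=\chi(\hat Ku)=\frac{\chi(u)}{\chi(1)}\,\chi(g_K)\,|K|.$$
The character table is invertible, so taking determinants gives
$$\det M(u)=h(G)\prod_\chi\chi(u).\tag{1}$$

**The corank of $M(u)$.** Let $A=\mathbb FG$, with centre $Z$ and radical $J$. Modulo $\ell$, the matrix $M(u)$ represents the map $Z\to A/[A,A]$, $z\mapsto zu$. For the symmetrizing form on $A$ we have $Z=[A,A]^\perp$ and $\operatorname{soc}A=J^\perp$. Hence
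$$\dim(Z\cap\operatorname{soc}A)=\dim A/([A,A]+J)=l(G),$$
$$\dim(\operatorname{soc}A+[A,A])/[A,A]=\dim Z/(Z\cap J)=b(G).$$
Our map sends the first space into the second. So $M(u)$ has corank at least $l(G)-b(G)$ modulo $\ell$, and $v(\det M(u))\ge l(G)-b(G)$.

**The first inequality.** For each $\chi$, the elements $u$ with $v(\chi(u))>\gamma(\chi)$ form a proper submodule containing $\ell\mathcal OG$. A vector space over $\mathbb F$ is not a finite union of proper subspaces. So some $u$ satisfies $v(\chi(u))=\gamma(\chi)$ for all $\chi$. Now apply (1).

**The second inequality.** Let $G$ be perfect. By Burnside's theorem, each $\chi\ne1$ vanishes at some $g_0$, so $\chi(g)=\chi(g-g_0)$. The same argument therefore gives $u$ in the augmentation ideal with $v(\chi(u))=\gamma(\chi)$ for all $\chi\neq1$.

All row and column sums of $M(u)$ vanish, so its cofactors have a common value $\delta\in\mathcal O$. The corank bound gives $v(\delta)\ge l(G)-b(G)-1$. We have $M(u+t)=M(u)+t\operatorname{diag}(|K|)$. Differentiating (1) for $u+t$ at $t=0$ gives
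$$\delta\,|G|=h(G)\prod_{\chi\ne1}\chi(u).$$
This proves Theorem C. ∎

We use two ways of bounding $\gamma$.

**(G1)** Let $G\trianglelefteq\tilde G$ and let $\tilde\chi\in\mathrm{Irr}(\tilde G)$ lie over $\chi$. Then $\gamma(\chi)\le v(\tilde\chi(g))$ for all $g\in G$, by Clifford's theorem.

**(G2)** A character with a decomposition number prime to $\ell$ takes a unit value on some $\ell$-regular element, because the irreducible Brauer characters are linearly independent modulo $\ell$. In particular, characters of height zero have $\gamma=0$.

**Corollary 2.1.** For $n\ge5$, $|A_n|$ divides $h(A_n)$.

*Proof.* By James's regularization theorem [Ja], the decomposition numbers of $S_n$ satisfy $d_{\lambda,\lambda^R}=1$, and $d_{\lambda\mu}=0$ unless $\mu\trianglerighteq\lambda^R$.

If $\ell=2$, then $\chi^\lambda$ takes a unit value on an element of odd order, and this element lies in $A_n$.

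If $\ell$ is odd, then $\chi^\lambda+\chi^{\lambda'}$ has a decomposition number equal to $1$ or $2$, so it takes a unit value. It vanishes outside $A_n$ and equals $2\chi^\lambda$ on $A_n$.

In both cases (G1) gives $\Gamma(A_n)=0$. ∎

## 3. Groups of Lie type: most primes

See [GM2] for the standard facts used here. Let $S=\mathbf G^F/Z(\mathbf G^F)$ be simple, where $\mathbf G$ is simple and simply connected, of rank $r$, over $\mathbb F_q$ in characteristic $p$. Suzuki and Ree groups are included only where stated.

Let $N$ be the number of positive roots, so $|S|_p=q^N$. For semisimple $s$, let $N_s$ be the number of positive roots of its connected centralizer.

The set $\mathrm{Irr}(S)$ is the union of the Lusztig series labelled by the semisimple classes of $\mathbf G^{*F}$ lying in its derived subgroup. By Jordan decomposition, a character $\chi$ with label $s$ corresponds to a unipotent character $\psi$ of $C(s)^F$, and
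$$\chi(1)=|\mathbf G^{*F}:C(s)^F|_{p'}\,\psi(1).$$
We label a conjugacy class by its semisimple part $t$. Then
$$\chi(1)_p\le q^{N_s},\qquad |C_S(g)|_p\le q^{N_t}.\tag{2}$$

The class number $k(S)$ is at least $q^r/|Z(\mathbf G^F)|$. For fixed $r$, only $O(q^{r-j})$ classes and characters have a label whose centralizer has semisimple rank at least $j$. Indeed, such labels lie in boundedly many centres of dimension at most $r-j$, up to conjugacy, and each label occurs boundedly often.

For unipotent $u$, let $A(u)$ be the component group of its centralizer in the adjoint group, and $\mathcal B_u$ its Springer fibre.

**Lemma 3.1.** Let $\ell\ne p$, and let $\chi\in\mathrm{Irr}(S)$ have label $s$.

1. There is a unipotent $u$ with $\dim\mathcal B_u\le N_s$ and $\gamma(\chi)\le v(|A(u)|)$.
2. If $C^\circ(s)$ is a torus, or its group of rational points has type $A_1$, then $\gamma(\chi)=0$. This also holds for Ree groups.

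*Proof.* Take a regular embedding $\mathbf G\subset\tilde{\mathbf G}$ and $\tilde\chi\in\mathrm{Irr}(\tilde{\mathbf G}^F)$ over $\chi$. All unipotent elements of $\tilde{\mathbf G}^F$ lie in $\mathbf G^F$.

(1) We use the unipotent support theorem of Lusztig and Geck–Malle, which holds in every characteristic ([GM1]; [GM2, §2.7]). It gives an $F$-stable unipotent class, with rational class representatives $u=u_1,\dots,u_e$, such that
$$\sum_j|A(u_j):A(u_j)^F|\,\tilde\chi(u_j)=\pm q^{a}|A(u)|/n_{\tilde\chi}.$$
Here $n_{\tilde\chi}$ is a positive integer, and $a=\dim\mathcal B_u$ is the order of vanishing at $0$ of the degree polynomial of $\tilde\chi$. Thus $a\le N_s$. Now apply (G1).

(2) Here $\tilde\chi$ is regular or semisimple. A regular character occurs once in the Gelfand–Graev character, which is induced from a $p$-subgroup. By Frobenius reciprocity it takes a unit value on a unipotent element.

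The Alvis–Curtis dual of a semisimple character $\tilde\chi$ is regular, up to sign. Its values on unipotent elements are $\mathbb Z[1/p]$-combinations of those of $\tilde\chi$. So $\tilde\chi$ also takes a unit value on a unipotent element. Apply (G1). ∎

The groups $A(u)$ are known [LS]:

- In type $A$ they are trivial.
- In types $B,C,D$ they are $2$-groups.
- In exceptional types they are $\{2,3,5\}$-groups. If $p\ne5$ and $5$ divides $|A(u)|$, then $u$ lies in the class $E_8(a_7)$ and $\dim\mathcal B_u=16$.

Theorem C now gives the following.

**Corollary 3.2.** Let $\ell\ne p$. Then $v(h(S))\ge v(|S|)$ in type $A$, for odd $\ell$ in types $B,C,D$, and for $\ell>5$ in exceptional types.

The same conclusion holds for Suzuki and Ree groups and all $\ell\neq p$, except possibly for ${}^2F_4$ with $\ell=3$. In the other cases the Sylow $\ell$-subgroups are abelian, so all heights are zero [KM] and (G2) applies.

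## 4. The defining prime

### Proof of Theorem B

Let $S=\mathrm{PSL}^\epsilon_n(q)$, where $\epsilon=-1$ denotes the unitary group. By Corollary 3.2 only the prime $p$ remains.

If $n=2$, only the Steinberg character has degree divisible by $p$, and at least two classes have size divisible by $q$. This settles $n=2$, and also $\mathrm{PSL}_3(2)\cong\mathrm{PSL}_2(7)$. So assume $n\ge3$ and $(n,q)\ne(3,2)$.

Put $a(\chi)=\log_q\chi(1)_p$ and $c(K)=\log_q|C_S(g_K)|_p$. With $N=\binom n2$, we must show
$$\sum_\chi\Big(\frac N3-a(\chi)\Big)+\sum_K\Big(\frac{2N}3-c(K)\Big)\ge N.\tag{3}$$

For a partition $\lambda$ with multiplicities $m_i(\lambda)$, let
$$\nu(\lambda)=\sum_i(i-1)\lambda_i,\qquad \kappa(\lambda)=\sum_i\binom{m_i(\lambda)+1}2.$$
Counting pairs of boxes gives $\nu(\lambda)+\nu(\lambda')\le\binom{|\lambda|}2$. Let $\bar\nu(m)$ be the mean of $\nu$ over the $p_m$ partitions of $m$. We use the following results from [HS, §§2–4].

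- **(H1)** The mean of $\kappa$ over the partitions of $m$ is $m$.
- **(H2)** If $\sum d_im_i=n$ with positive integers $d_i,m_i$ and all $m_i<n$, then $\sum d_i\bar\nu(m_i)\le N/3$.
- **(H3)** For $n\le7$, $p_n(3\bar\nu(n)-N)\le N$. For $n\ge8$, $3\bar\nu(n)-N\le n$ and $p_n\le(n-1)2^{n-3}/n$.

Group the terms of (3) by label, and lift each label to $\mathrm{GL}_n^\epsilon(q)$. Suppose that its Frobenius orbits of eigenvalues have lengths $d_i$ and multiplicities $m_i$. A character or class with this label comes from partitions $\lambda^i\vdash m_i$, and
$$a=\sum_i d_i\nu(\lambda^i),\qquad c=\sum_i d_i\big(m_i+2\nu(\lambda^i)-\kappa(\lambda^i)\big).$$

*Labels with disconnected centralizer in $\mathrm{PGL}_n$.* The multiset of eigenvalues is stable under a nontrivial scalar, so all $m_i\le n/2$. Hence $c\le N_t\le N/2$. Alvis–Curtis duality permutes the series and transposes the partitions, so the mean of $a$ is at most $N_s/2\le N/4$. Both contributions to (3) are nonnegative.

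*Other characters.* The series is in bijection with the tuples $(\lambda^i)$. By (H2), its contribution is nonnegative unless $s=1$.

*Other classes.* Distinct lifts of $t$ to $\mathrm{SL}_n^\epsilon(q)$ are not conjugate. So the number of classes of $S$ coming from $(\lambda^i)$ is the greatest common divisor of $q-\epsilon$ and all the parts. This equals $\sum\varphi(e)$, summed over their common divisors $e$. It therefore suffices to fix $e$ and average $c$ over the tuples whose parts are all divisible by $e$.

For $e=1$ the mean is $2\sum d_i\bar\nu(m_i)$, by (H1). By (H2) this is at most $2N/3$ unless $t=1$.

For $e\ge2$, write $m=ej$. The mean of $m+2\nu-\kappa$ over the partitions $e\mu$ with $\mu\vdash j$ is
$$m-j+2e\bar\nu(j)\le m-j+\frac{m(j-1)}2\le\frac{m^2}4.$$
So the mean of $c$ is at most $n^2/4$, which is at most $2N/3$ for $n\ge4$. For $n=3$ we have $e=3$ and $c=2=2N/3$.

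*Conclusion.* The two remaining contributions, from $s=1$ and from $(t,e)=(1,1)$, total $-p_n(3\bar\nu(n)-N)$.

Let $\rho$ be the number of regular semisimple classes of $S$. It is also the number of series with regular label, and all these classes and characters have $c=0$ and $a=0$. So the left side of (3) is at least
$$\rho N-p_n(3\bar\nu(n)-N).$$
By (H3), it suffices to have $\rho\ge2$ for $n\le7$, and $\rho\ge1+2^{n-5}$ for $n\ge8$.

The formulas of Fleischmann, Janiszczak and Knörr for regular semisimple classes of $\mathrm{SL}_n^\epsilon(q)$ (see [FG2, §§2–3]) give
$$\rho\ge\frac1{\gcd(n,q-\epsilon)}\Big(\frac{q^n(q-1)}{q^2+1}-2\Big).$$
This exceeds $1$ in all our cases. For $n\ge8$ it is at least $(2^n/5-2)/3\ge1+2^{n-5}$. ∎

### The other types

**Proposition 4.1.** For all but finitely many simple groups of Lie type, including Suzuki and Ree groups, $v_p(h(S))\ge v_p(|S|)$.

*Proof.* We show that, as $|S|\to\infty$, a proportion $1-o(1)$ of the classes have $|C_S(g)|_p\le|S|_p^{1/4}$, and a proportion $1-o(1)$ of the characters have $\chi(1)_p\le|S|_p^{1/4}$. This gives
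$$v_p(h(S))\ge\big(\tfrac12-o(1)\big)\,k(S)\,v_p(|S|),$$
which suffices.

In bounded rank, a proportion $1-o(1)$ of the classes and characters have regular label, and the claim follows. By Theorem B, it remains to treat types $B_n,C_n,D_n$ with $n\to\infty$. Up to a bounded factor, we may count in the corresponding symplectic or orthogonal group.

Suppose that all eigenvalues of a label $s$ on the natural module have multiplicity at most $n/5$. Then $N_s\le(2n+1)n/10\le N/4$, and (2) applies.

Otherwise, choose an eigenvalue of larger multiplicity. Its degree over $\mathbb F_q$ is at most $10$, so there are $q^{O(1)}$ possibilities for it. Let $V'$ be the sum of the eigenspaces of its conjugates and their inverses. Up to bounded ambiguity, the class or character is determined by:

- this eigenvalue and the isometry type of $V'$;
- a unipotent class or character of the centralizer on $V'$, for which there are $e^{O(\sqrt n)}$ choices;
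- a class or character of a classical group of rank at most $0.9n+1$, for which there are $O(q^{0.9n+1})$ choices [FG1].

The total is $q^{0.9n+O(\sqrt n)}$, whereas $k(S)\ge q^n/4$. ∎

## 5. Small primes in bounded rank

**Proposition 5.1.** Fix a Lie type, including its rank. For all sufficiently large $q$ and all $\ell\ne p$, we have $v(h(S))\ge v(|S|)$.

*Proof.* By Corollary 3.2, assume that the type is not $A$ and that $\ell\le5$. By Theorem C it suffices to show $l(S)-b(S)>\Gamma(S)$.

*Blocks with at least two simple modules.* Suppose that $\mathbf L^*$ is an $F$-stable Levi subgroup of $\mathbf G^*$ such that:

- its rational type is $A_1(q^i)$, where $\ell\mid q^{2i}-1$;
- the $\ell$-part of $|Z^\circ(\mathbf L^*)^F|$ is bounded independently of $q$.

Put $d=\dim Z(\mathbf L^*)$. We claim that, for some constant $c>0$,
$$l(S)-b(S)\ge cq^d.\tag{4}$$

The $\ell'$-elements of $Z^\circ(\mathbf L^*)^F$ lying in $[\mathbf G^{*F},\mathbf G^{*F}]$ form a subgroup of bounded index. All but $O(q^{d-1})$ of them have centralizer $\mathbf L^*$, since the others are fixed by a Weyl group element that does not centralize $Z^\circ(\mathbf L^*)$. This gives at least $cq^d$ classes of such elements.

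Distinct classes determine disjoint unions of blocks of $\mathbf G^F$ [BM]. Each union is Morita equivalent to the union of the unipotent blocks of the dual Levi subgroup $\mathbf L^F$ [BR].

Since $\ell\mid q^{2i}-1$, the principal block of $\mathbf L^F$ contains the trivial and Steinberg characters. Their reductions are linearly independent, so this block has at least two simple modules. The corresponding block of $\mathbf G^F$ is trivial on the $\ell'$-part of the centre. It therefore gives a block of $S$ with the same simple modules. This proves (4).

*The case $\ell\mid q^2-1$.* By Lemma 3.1, $\Gamma(S)=O(q^{r-2})$. It suffices to find $\mathbf L^*$ with $d=r-1$.

Choose $\epsilon=\pm1$ with $q\equiv\epsilon$ modulo $\ell$, or modulo $4$ if $\ell=2$. The $F$-stable maximal tori of $\mathbf G^*$ correspond to elements $\sigma$ of a coset $W\phi$ of automorphisms of its root system, and have orders $|\det(q-\sigma)|$.

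The coset $\epsilon W\phi$ contains an element $\tau$ preserving the positive roots, and $\tau$ fixes the highest root $\alpha$. Outside type $A$, the roots orthogonal to $\alpha$ form a system $\Psi$ of rank $r-1$. The group $W(\Psi)$ has no invariants in the positive exterior powers of $\alpha^\perp$. So the mean of $\det(1-w\tau\mid\alpha^\perp)$ over $w\in W(\Psi)$ is $1$.

Hence some $\sigma=\epsilon w\tau$ has no eigenvalue $\epsilon$ on $\alpha^\perp$. Each cyclotomic factor of $\det(q-\sigma\mid\alpha^\perp)$ then has valuation at most $1$. The torus of type $\sigma$ and the roots $\pm\alpha$ give the required $\mathbf L^*$.

*The case $\ell=5$ and $5\mid q^2+1$.* Here $\Gamma(S)=0$ outside type $E_8$. In $E_8$, $\gamma(\chi)>0$ forces $N_s\ge16$, so $C(s)$ has semisimple rank at least $5$. Thus $\Gamma(S)=O(q^3)$.

Twist a Levi subgroup of type $A_1A_1$ by an involution of $W$ that interchanges its two factors. The result has type $A_1(q^2)$. The order of its connected centre is a product of six factors $q\pm1$, so it is prime to $5$. Now (4) applies with $d=6$.

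*The case $S={}^2F_4(Q)$, $\ell=3$.* The semisimple centralizers are listed in [Sh]. Apart from two labels, each is a torus, or $C_{Q\pm1}\times\mathrm{SL}_2(Q)$, or a group of order prime to $3$ with a Suzuki factor. The corresponding characters have $\gamma=0$, by Lemma 3.1(2) or because they have defect zero.

The remaining characters are bounded in number and have $\gamma\le v(|S|)$. So $\Gamma(S)=O(\log Q)$. The proof of (4), applied to the Levi subgroup $C_{Q-1}\times\mathrm{SL}_2(Q)$, gives $l(S)-b(S)\ge cQ$. ∎

## 6. The prime 2 in large rank

**Proposition 6.1.** There is $n_0$ such that $v_2(h(S))\ge v_2(|S|)$ whenever $q$ is odd and $S$ has type $B_n$, $C_n$, $D_n$ or ${}^2D_n$ with $n\ge n_0$.

In this section $v=v_2$, and all implied constants are absolute. Let $I$ be $\mathrm{SO}_{2n+1}(q)$, $\mathrm{Sp}_{2n}(q)$ or $\mathrm{SO}^\pm_{2n}(q)$, with dual group $I^*$. Put $\Omega=[I,I]$, so that $S=\Omega/Z(\Omega)$.

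The *defect* of a class is $v(|C_I(g)|)$, and that of a character is $v(|I|/\chi(1))$. Thus $v(h(I))$ is the total character defect minus the total class defect. Write $P(z)=\prod_{i\ge1}(1-z^i)^{-1}$.

### 6.1. A common labelling

For an element of $I$ or $I^*$, let $V_0$ be the sum of its generalized $\pm1$-eigenspaces. Its characteristic polynomial on $V_0^\perp$ is $X^{\deg f}f(X+X^{-1})$, where $f\in\mathbb F_q[y]$ is monic and prime to $y^2-4$. Factor $f=\prod\pi^{k_\pi}$ into irreducibles.

With $\eta$ the quadratic character of $\mathbb F_q$, put
$$\varepsilon(f)=\eta\big(f(2)f(-2)\big),\qquad \sigma(f)=\eta\big((-1)^{\deg f}f(-2)\big).$$
The centralizer of the semisimple part on $V_0^\perp$ is $\prod_\pi\mathrm{GL}_{k_\pi}^{\varepsilon(\pi)}(q^{\deg\pi})$. In the orthogonal case $V_0^\perp$ has type $\varepsilon(f)$, and the element has spinor norm $\sigma(f)$ on it.

By Wall's classification [Wa] and Jordan decomposition, both the classes and the characters of $I$ are given by:

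- a polynomial $f$ as above;
- partitions $\lambda_\pi\vdash k_\pi$;
- a *core*, that is, a class or character of the group of rank $m=n-\deg f$ in the same family, whose label has only the eigenvalues $\pm1$.

In type $D$, the sign of this smaller group is $\varepsilon(f)$ times the sign of $I$. For $m=0$ in type $D$ we count two cores of sign $+$, because the orthogonal class splits.

The defect is the defect of the core plus one term for each $\pi$. With $Q_\pi=\varepsilon(\pi)q^{\deg\pi}$, these terms are
$$\sum_i\sum_{j=1}^{m_i(\lambda_\pi)}v(Q_\pi^j-1)\ \text{ for classes},\qquad \sum_{x\in\lambda_\pi}v(Q_\pi^{\mathrm{hook}(x)}-1)\ \text{ for characters}.\tag{5}$$
As in [Su] and [HS], the first is the part of the second that comes from the last box of each row. So the second is at least the first. It is strictly larger when $\lambda_\pi=(k)$ with $k\ge2$.

Every group has equally many classes and characters. By induction on the rank, there are therefore equally many class cores and character cores of each rank and sign. In rank $m$ there are $e^{O(\sqrt m)}$ of them, each of defect $O(m\log q)$.

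### 6.2. Averaging over cores

Let $\Delta_m$ be the total defect of the character cores of rank $m$ minus that of the class cores. In type $D$ include both signs.

**Lemma 6.2.** $\Delta(z)=\sum_m\Delta_mz^m\ge0$ for $0<z\le1/3$.

*Proof.* Put $x=\sqrt z$, $\omega=z/(1-z)$, $a_j=v(q^{2j}-1)$, and
$$A=A(z)=\sum_{j\ge1}\frac{a_jz^j}{1-z^j},\qquad B=B(z)=\sum_{j\ge1}\frac{2ja_jz^j}{1-z^j}.$$
Since $a_j\ge3$ and $a_2\ge4$,
$$B-A\ge3\omega,\qquad B\ge6\omega,\qquad B-2A\ge8z\omega.\tag{6}$$

*Class data.* By [Wa], the action on one generalized $\pm1$-eigenspace is classified by a nondegenerate form of dimension $\mu_i\ge0$ for each Jordan block size $i$. The form is symmetric for even $i$ in the symplectic case and for odd $i$ in the orthogonal case. Otherwise it is alternating. Give such a datum mass $x^{\sum i\mu_i}$.

Modulo a $p$-group, its centralizer in the full isometry group is the product of the isometry groups of these forms. Write its valuation as $\alpha+\beta$. Here $\alpha$ is the number of nonzero symmetric forms, and $\beta$ comes from the groups $\mathrm{Sp}$ and $\mathrm{SO}$.

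A factor $q^{2j}-1$ occurs for each $i$ with $\mu_i\ge2j$. The only exception is that the two symmetric forms of dimension $2j$ contribute $q^j-1$ and $q^j+1$, so together they count once. Subtracting $2j$ from $\mu_i$ shows that the mean of $\beta$ is
$$\sum_{i,j}a_jz^{ij}=A.$$
This remains true if the parity of the total dimension is fixed. In the same way, the orthogonal data with $\alpha=0$ have total mass $D=P(z^2)$, and on them $\beta$ has mean $A(z^2)$.

Deleting one block of size $i$ from a symmetric form is at most two-to-one. In the symplectic case, the mean of $\alpha$ is therefore at most $\sum_{i\text{ even}}2x^i=2\omega$.

In the orthogonal case, let $Y_0$ and $Y_1$ be the masses of the data of even and odd dimension. Jacobi's triple product gives
$$Y_0+Y_1=\prod_{i\text{ odd}}\frac{1+x^i}{1-x^i}\prod_{i\text{ even}}\frac1{1-x^{2i}}=P(z)^2\sum_{j\in\mathbb Z}x^{j^2}.$$
Hence $x\le Y_1/Y_0\le2x$ for $z\le1/3$. Deleting a block of odd size $i$ now gives
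$$\Pr(\mu_i>0\mid\text{even dimension})\le4x^{i+1},\qquad \Pr(\mu_i>0\mid\text{odd dimension})\le2x^{i-1}.\tag{7}$$

*Character data.* Call a symbol odd or even according to its number of entries. Unordered odd symbols label the unipotent characters of $\mathrm{Sp}_{2m}$ and $\mathrm{SO}_{2m+1}$. Ordered even symbols label those of $\mathrm O^\pm_{2m}$. By Olsson's formula [Ol], the defect is at least
$$\sum_{\text{hooks}}v(q^{j}-1)+\sum_{\text{cohooks}}v(q^{j}+1),\tag{8}$$
where $j$ denotes the length. The same bound holds for $\mathrm{SO}^\pm_{2m}$.

Give a symbol mass $z^{\mathrm{rank}}$. Once the difference of its row lengths is fixed, a symbol is a pair of partitions. The $j$-hooks of all partitions have generating function $P(z)\,jz^j/(1-z^j)$. So the mean number of $j$-hooks is $2jz^j/(1-z^j)$, for either parity.

Now fix a large number of entries, and move every entry $c$ with $\lfloor c/j\rfloor$ odd to the other row. This involution preserves the rank and interchanges $j$-hooks with $j$-cohooks. Thus (8) has mean $B$. Degenerate symbols, those with equal rows, have total mass $D$, and on them (8) has mean $B(z^2)$.

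*Types $B$ and $C$.* A character core is a pair of symbols, so its mean defect is at least $2B$. A class core is a pair of class data.

In type $C$ the mean class defect is at most $2A+4\omega$.

In type $B$ one datum has odd dimension and the other has even dimension. Each core is counted twice, once for each form on $V_0$, which does not affect means. Passing from $\mathrm O$ to $\mathrm{SO}$ lowers the defect by $1$. This cancels the contribution to $\alpha$ of $i=1$ in the odd datum. By (7), the mean class defect is at most $2A+4\omega+2\omega$.

Class cores and character cores have the same generating function, so (6) gives $\Delta\ge0$ in both types.

*Type $D$.* A pair of even-dimensional class data gives one core, or two if both have $\alpha=0$. So the class cores have mass $Y_0^2+D^2$ and total defect
$$2AY_0^2+2A(z^2)D^2+T,$$
where $T$ is the weighted sum of $\max(\alpha_1+\alpha_2-1,0)$ over all pairs.

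This maximum is at most the number of odd sizes $i\ge3$ occurring in the two data, counted separately, plus $1$ if both $\alpha_1$ and $\alpha_2$ are positive. By (7), $Y_0-D\le4\omega Y_0$, and
$$T\le8z\omega Y_0^2+(Y_0-D)^2\le8z\omega Y_0^2+4\omega(Y_0^2-D^2).\tag{9}$$

Let $H$ be the mass of the ordered even symbols. On restriction from $\mathrm O\times\mathrm O$ to $\mathrm S(\mathrm O\times\mathrm O)$, pairs of symbols are identified two by two. The exception is a pair of degenerate symbols, which gives two cores. So the character cores have mass $(H^2+3D^2)/2$ and total defect at least $BH^2+3B(z^2)D^2$.

Equality of the two masses gives $H^2=2Y_0^2-D^2$. Since $3B(z^2)\ge2A(z^2)$,
$$\Delta\ge B(Y_0^2-D^2)+(B-2A)Y_0^2-T.$$
This is nonnegative by (6) and (9). ∎

### 6.3. Counting polynomials

For $\psi\in\{1,\varepsilon,\sigma,\varepsilon\sigma\}$, let
$$R_\psi(z)=\sum_{f,(\lambda_\pi)}\psi(f)z^{\deg f}.$$
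Let $R_\psi^\bullet$ be the same sum with each term multiplied by the sum over $\pi$ of either expression in (5). Call $f$ *exceptional* if it is a square or if $f(-y)=\pm f(y)$.

**Lemma 6.3.**

1. $[z^d]R_1=c_qq^d+O(q^{3d/4})$, where $0<c_q=O(1)$.
2. $[z^d]R_\psi=O(q^{3d/4})$ for $\psi\ne1$.
3. $[z^d]R_\psi^\bullet=O(q^{3d/4}\log q)$ for $\psi=\sigma,\varepsilon\sigma$.
4. There are $O(q^{3d/4})$ pairs $(f,(\lambda_\pi))$ with $f$ exceptional of degree $d$.

*Proof.* We apply Cauchy's estimate on the circle $|z|=q^{-3/4}$.

Let $L(z,\psi)=\sum_f\psi(f)z^{\deg f}$, so that $R_\psi=\prod_{i\ge1}L(z^i,\psi^i)$. We have $L(z,1)=(1-z)^2/(1-qz)$. For $\psi\ne1$ we have $L(z,\psi)=1\pm z$: the linear term is a direct computation, and $(f(2),f(-2))$ is equidistributed in each degree at least $2$.

The product over $i\ge2$ is holomorphic and uniformly bounded on the disc, because $q|z|^2\le3^{-1/2}$. This proves (2). It also proves (1), where the main term comes from the pole at $1/q$.

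For (3), the generating functions for multiplicities and for hooks give
$$R_\psi^\bullet=R_\psi\sum_\pi\sum_{i,j\ge1}e_j\,v(Q_\pi^j-1)\,\big(\psi(\pi)z^{\deg\pi}\big)^{ij},$$
where $e_j=1$ for classes and $e_j=j$ for characters. The terms with $ij\ge2$ sum absolutely to $O(\log q)$.

For $\deg\pi=d$, write $v(Q_\pi-1)=u_d+u_d'\,\varepsilon(\pi)$ with $u_d,u_d'=O(d\log q)$. Taking logarithms in $L(z,\psi)=1\pm z$ gives
$$\sum_{\deg\pi=d}\psi(\pi)=O(q^{d/2})$$
for both $\psi=\sigma$ and $\psi=\varepsilon\sigma$. So the terms with $i=j=1$ also sum to $O(\log q)$.

For (4), use the Euler products for the two kinds of exceptional $f$. The factor belonging to an irreducible $\pi$ of degree $d$, or to the pair $\{\pi(y),\pm\pi(-y)\}$, is $1+O(z^{2d})$. The exception is that at most $q^{d/2}$ irreducibles of degree $d$ satisfy $\pi(-y)=\pm\pi(y)$, and these may have a factor $1+O(z^d)$. Both products are therefore bounded at $z=q^{-3/4}$. ∎

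### 6.4. Proof of Proposition 6.1

Put $E=nq^{3n/4}\log q$. Note that $v(|I|)=O(n\log q)$. Summing the error terms of Lemma 6.3 over all cores, with weights at most $v(|I|)$, gives $O(E)$. In type $D$ we impose the sign condition on $f$ by the factor $(1\pm\varepsilon(f))/2$.

*The group $I$.* By Lemma 6.3(1) and (2), the core defects contribute
$$c_q'\,q^n\Delta(1/q)+O(E)$$
to $v(h(I))$, where $c_q'$ is $c_q$ or $c_q/2$. The main term is nonnegative by Lemma 6.2.

The terms (5) contribute nonnegatively for every $f$. They contribute at least $1$ for each $f$ of degree $n-1$ divisible by $y^2$, and there are $q^{n-5}(q-1)^2$ such $f$. Hence
$$v(h(I))\ge\tfrac49q^{n-3}-O(E).\tag{10}$$

*Passage to $S$.* Let $\theta$ be the spinor norm character. Fix a core and apply Lemma 6.3(2) and (3), then sum over cores. This gives
$$\sum_K\theta(K)\,v(|K|)=O(E)\quad\text{if $I$ is orthogonal},$$
$$\sum_\chi\theta(s_\chi)\,v(\chi(1))=O(E)\quad\text{if $I^*$ is orthogonal},$$
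where $s_\chi$ is the label of $\chi$. By Lemma 6.3(4), the classes and characters with exceptional $f$ contribute $O(E)$, both in $I$ and in $S$.

Let $K\subset\Omega$ be a class of $I$ with non-exceptional $f$. Some $k_\pi$ is odd. If $I$ is orthogonal, the centre of the corresponding factor $\mathrm{GL}^{\varepsilon(\pi)}_{k_\pi}$ contains an element of spinor norm $-1$. So $K$ is a single $\Omega$-class. Also $K\ne-K$, so its image in $S$ has the same size. Therefore
$$\sum_{K\in\mathrm{Cl}(S)}v(|K|)=\frac1{|Z(\Omega)|\,|I:\Omega|}\sum_{K\in\mathrm{Cl}(I)}v(|K|)+O(E).$$

Now let $\chi$ have label $s$ and non-exceptional $f$. If $I$ is orthogonal, then $\chi\theta$ has label $-s$ and so differs from $\chi$. Thus $\chi$ and $\chi\theta$ restrict to the same irreducible character of $\Omega$. If $Z(\Omega)\ne1$, then $\chi$ is trivial on $Z(\Omega)$ exactly when $\theta(s)=1$. Therefore
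$$\sum_{\chi\in\mathrm{Irr}(S)}v(\chi(1))=\frac1{|Z(\Omega)|\,|I:\Omega|}\sum_{\chi\in\mathrm{Irr}(I)}v(\chi(1))+O(E).$$

Since $|Z(\Omega)|\,|I:\Omega|\le4$, inequality (10) gives
$$v(h(S))\ge\tfrac19q^{n-3}-O(nq^{3n/4}\log q).$$
For large $n$ this exceeds $v(|S|)=O(n\log q)$, uniformly in $q\ge3$. ∎

## 7. Proof of Theorem A

By the classification of finite simple groups, Corollary 2.1 and Theorem B, it suffices to treat groups of Lie type other than type $A$.

Proposition 4.1 handles the defining prime for all but finitely many of them. For classical groups of rank at least $n_0$, Corollary 3.2 and Proposition 6.1 handle every other prime. Finitely many Lie types remain. In each of them, Proposition 5.1 handles every other prime for all but finitely many $q$. ∎
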